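\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bF{{\mathbb F}}
\def\cN{{\mathcal N}}
\def\cW{{\mathcal W}}
\def\cA{{\mathcal A}}

\begin{document}

\title{Non-Wieferich primes in the residue classes modulo 12}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bachmann recently showed that infinitely many primes $p$ satisfy $2^{p-1}\not\equiv 1 \bmod p^2$. For primes in a prescribed arithmetic progression, the known results assume the $abc$ conjecture. We prove unconditionally that each reduced residue class modulo $12$, hence each one modulo $3$ or $4$, contains a positive proportion of non-Wieferich primes. More generally, in each such class the Fermat quotient of $2$ avoids any given rational number for a positive proportion of the primes.
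\end{abstract}

\maketitle

\section{Introduction}

For an odd prime $p$ let
$$q_p=\frac{2^{p-1}-1}{p}$$
be the {\it Fermat quotient} of $2$. One calls $p$ a {\it Wieferich prime} if $p$ divides $q_p$. Only two such primes are known, yet until very recently the infinitude of the non-Wieferich primes was available only conditionally. Silverman \cite{silverman} derived it from the $abc$ conjecture. Graves and Murty \cite{GM} took up the problem of finding non-Wieferich primes in an arithmetic progression. They showed that, under $abc$, infinitely many of them are congruent to $1$ modulo any given $k$. Ding \cite{ding}, also under $abc$, showed that there are $\gg\log X$ of these up to $X$.

Bachmann \cite{bachmann} has now proved that there are infinitely many non-Wieferich primes, using a determinant method due to Matsusaka \cite{matsusaka}. Ogarko \cite{ogarko1} refined the argument. He showed that these primes have lower density greater than $0.3367$, and greater than $0.4745$ when $p$ is given the weight $(\log p)/p$. These results do not produce infinitely many non-Wieferich primes in any specified class to a modulus greater than $2$. For that one would need a density above $1/2$ for the moduli $3$ and $4$, and above $3/4$ for the modulus $12$. As far as we know, no such class has been treated unconditionally.

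In this paper we settle the problem for all moduli dividing $12$. Let $r$ be an integer prime to $12$ and let $\kappa\in\bQ$. Among the primes $p\equiv r \bmod 12$ that do not divide the denominator of $\kappa$, let $\cW(r,\kappa)$ be the set of those with $q_p\equiv\kappa \bmod p$, and let $\cN(r,\kappa)$ be the set of the others. Thus $\cN(r,0)$ consists of the non-Wieferich primes in the class of $r$.

\begin{theorem}\label{one}
For every $r$ prime to $12$ and every $\kappa\in\bQ$,
$$\liminf_{X\to\infty}\ \frac{\#\{p\le X:\ p\in\cN(r,\kappa)\}}{\#\{p\le X:\ p\equiv r \bmod 12\}}\ \ge\ \frac1{60}.$$
If $p$ is counted with weight $(\log p)/p$, the corresponding lower limit exceeds $3/100$. In particular, every reduced residue class modulo $3$, $4$, $6$ or $12$ contains $\gg X/\log X$ non-Wieferich primes up to $X$, for large $X$.
\end{theorem}

The theorem has a consequence in the ring $\cA=\prod_p\bF_p/\bigoplus_p\bF_p$. Write $\log_{\cA}2$ for the class of $(q_p)$, and view a real Dirichlet character $\chi$ as the element $(\chi(p))$. It follows from \cite{MS} and \cite{bachmann} that $\log_{\cA}2$ is irrational. Versions of this question for congruence classes are considered in \cite{evans}.

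\begin{corollary}\label{two}
The eight elements $\chi$ and $\chi\cdot\log_{\cA}2$, where $\chi$ runs through the characters modulo $12$, are linearly independent over $\bQ$.
\end{corollary}

We do not solve the problem for an arbitrary modulus. The argument uses special properties of the denominators $4$ and $6$, and single classes modulo $5$ or $8$, for instance, are not covered.

We now describe the proof and its debts. Following \cite{matsusaka,bachmann}, we construct a rational matrix of divided differences of harmonic sums. Its reduction modulo each $p\in\cW(r,\kappa)$ in a long range has small rank, so a non-zero minor is divisible by high powers of these primes. The rank is governed by the number of integers between $p/6$ and $p/4$; after doubling, this is the set used in \cite{bachmann}. Three further devices are adapted from Ogarko. Two come from \cite{ogarko1}: extracting a power of $2$ by finite differences, and rescaling rows with poles without increasing the rank. The third, from \cite{ogarko2}, is bounding the corank by means of a difference equation. Rational targets such as $\kappa$ also appear in \cite{ogarko2}, where they are credited to Tuma.

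What is new is that our matrix is adapted to a single residue class. We move the two ends of the interval by integers comparable to the order of the matrix. Modulo $p$, the direction in which one end moves depends on $p$ modulo $4$, and that of the other depends on $p$ modulo $3$. For $p\equiv r \bmod 12$ they move towards each other. We also drop the symmetrization and the double poles of \cite{bachmann}, which lowers the contribution of the denominators. The primes of one class modulo $12$ then outweigh the denominators coming from all four classes.

Section 2 collects the congruences we need for harmonic sums. In Section 3 we define the matrix and study its rank and its $2$-adic divisibility. Section 4 deals with the odd primes. In Section 5 we state and prove a more precise form of Theorem \ref{one}.

\section{Harmonic sums at rational points}

We write $v_p$ for the $p$-adic valuation and $u_+$ for $\max(u,0)$. A $p$-integral rational number and its image in $\bF_p$ are denoted by the same symbol.

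\begin{definition}
For $\gamma\in\bQ\setminus\bZ$ set
\begin{equation}\label{defH}
H(\gamma)=\sum_{0<j\le\gamma}\frac1j-\sum_{\gamma<j<0}\frac1j,
\end{equation}
where $j$ runs through $\gamma+\bZ$ in both sums.
\end{definition}

The function $H$ vanishes on $(-1,0)$ and satisfies $H(\gamma)-H(\gamma-1)=1/\gamma$. For a prime $p\ge5$, its counterpart modulo $p$ is the function $\eta:\bF_p\to\bF_p$ given by $\eta(k)=\sum_{j=1}^k1/j$ for $0\le k\le p-1$. Since $\eta(p-1)=0$, we have
\begin{equation}\label{eta}
\eta(k)-\eta(k-1)=k^{-1}\quad\text{for all }k\in\bF_p,
\end{equation}
with the convention $0^{-1}=0$. The following facts are classical; cf. \cite{lehmer}.

\begin{lemma}\label{lehmer}
We have $\eta(-1-k)=\eta(k)$ for all $k$, and $\eta(-1/3)-\eta(-1/6)=2q_p$.
\end{lemma}

{\it Proof}. By \eqref{eta}, the functions
$$\eta(-1-k)-\eta(k)\qquad\text{and}\qquad \eta(k)+\eta(k-1/2)-2\eta(2k)$$
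are invariant under $k\mapsto k-1$, hence constant. At $k=0$ the first is $0$. The second is $\sum_{j\le(p-1)/2}1/j$, which equals $-2q_p$ by Eisenstein's congruence. Now take $k=-1/6$ in the second function and use $\eta(-2/3)=\eta(-1/3)$. \qed

\begin{lemma}\label{reduction}
Let $p\ge5$, $d\in\{3,4,6\}$, $\theta=\pm1$, and $\gamma\in\theta p/d+\bZ$. Assume that
$$-\frac{(d-1)p}{d}<\theta\gamma<\frac pd.$$
Then $H(\gamma)$ is $p$-integral, and its reduction is $\eta(\gamma)-\eta(-1/d)$.
\end{lemma}

{\it Proof}. The elements of $\gamma+\bZ$ that vanish modulo $p$ are those of $\theta p/d+p\bZ$. By hypothesis none of them occurs in \eqref{defH}. So \eqref{eta} shows that $H(\gamma)$ reduces to $\eta(\gamma)-\eta(\gamma_0)$, where $\gamma_0$ is the element of $\gamma+\bZ$ in $(-1,0)$. Since $d\in\{3,4,6\}$, we have $\gamma_0=-1/d$ or $\gamma_0=-1+1/d$. In both cases $\eta(\gamma_0)=\eta(-1/d)$ by Lemma \ref{lehmer}. \qed

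\section{Matrices of divided differences}

From now on $r$ and $\kappa$ are fixed, and implied constants may depend on $\kappa$. Let $\epsilon,\epsilon'\in\{\pm1\}$ satisfy $\epsilon\equiv r\bmod 4$ and $\epsilon'\equiv r\bmod 6$. For a large integer $n$ put
$$h=4n,\qquad \alpha=-n-\frac{\epsilon}{4},\qquad \beta=n-\frac{\epsilon'}{6},$$
$$I=\{x\in\bZ:\ -2n<x\le 2n\},\qquad J=\{x-1/2:\ x\in I\}.$$
The elements of $I\cup J$ are called {\it nodes}. The letter $x$ will denote an integer and the letter $y$ an element of $\frac12+\bZ$.

\begin{definition}
Define $F:\frac12\bZ\to\bQ$ by
$$F(x)=H(\alpha-x)-H(\beta-x),\qquad F(y)=H(\alpha-y)-H(\beta-y)-2\kappa,$$
and let $L$ be the $h\times h$ matrix
$$L=\left(\frac{F(x)-F(y)}{x-y}\right)_{x\in I,\ y\in J}.$$
\end{definition}

For all $z\in\frac12\bZ$ we have
\begin{equation}\label{diff}
F(z+1)-F(z)=\frac1{\beta-z}-\frac1{\alpha-z}=\frac{\alpha-\beta}{(\alpha-z)(\beta-z)}.
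\end{equation}

\begin{lemma}\label{rank}
The rank of $L$ over $\bQ$ is at least $h-2$.
\end{lemma}

{\it Proof}. Suppose not. Then the kernel of $L$ contains a vector $(c_y)\ne0$ with $\sum c_y=\sum c_yF(y)=0$. Put $D(z)=\prod_{y\in J}(z-y)$ and
$$Q(z)=D(z)\sum_{y\in J}\frac{c_y}{z-y},\qquad P(z)=D(z)\sum_{y\in J}\frac{c_yF(y)}{z-y}.$$
These are polynomials of degree at most $h-2$, and $Q\neq0$. The equality $P=FQ$ holds on $J$ by construction, and on $I$ because $(c_y)$ lies in the kernel. By \eqref{diff}, the polynomial
$$(\alpha-z)(\beta-z)\bigl(P(z+1)Q(z)-P(z)Q(z+1)\bigr)-(\alpha-\beta)Q(z)Q(z+1)$$
vanishes at the $2h-2$ nodes $z$ for which $z+1$ is also a node. The leading terms of $P(z+1)Q(z)$ and $P(z)Q(z+1)$ cancel, so this polynomial has degree at most $2h-3$. Hence it is zero.

The rational function $f=P/Q$ therefore satisfies
$$f(z+1)-f(z)=\frac1{z-\alpha}-\frac1{z-\beta}.$$
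The residues of the left side at the points of $\alpha+\bZ$ add up to $0$. Those of the right side add up to $1$, since $\alpha-\beta\notin\bZ$. This is a contradiction. \qed

\medskip

For each $n$ we fix a non-zero minor $\Delta$ of $L$ of order $h-2$. The entries of $L$ are $O(\log n)$, so
\begin{equation}\label{arch}
\log|\Delta|\le O(n\log n).
\end{equation}
The numbers $j$ that occur in the values of $F$ at the nodes have numerators of absolute value at most $24n$, and $|2(x-y)|\le 8n$. Hence, for every prime $p$ and all nodes $z,x,y$,
\begin{equation}\label{crude}
v_p(F(z))\log p\ge-O(\log n),\qquad v_p(L_{xy})\log p\ge -O(\log n).
\end{equation}

\begin{lemma}\label{twoadic}
We have $v_2(\Delta)\ge 24n^2-O(n\log n)$.
\end{lemma}

{\it Proof}. Let $\partial$ denote the forward difference with step $1$. If $v_2(\gamma)<0$ and $0\le k\le 2h$, then
$$\partial_x^k\,\frac1{\gamma-x}=\frac{k!}{(\gamma-x)(\gamma-x-1)\cdots(\gamma-x-k)}$$
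has $2$-adic valuation at least $v_2(k!)+k+1\ge 2k-O(\log n)$. We apply this with $\gamma=\alpha$, $\beta$ and $y$. Using \eqref{diff} and \eqref{crude} we get, for $0\le i,j<h$,
$$v_2(\partial^iF(x_0))\ge2i-O(\log n),\qquad v_2\Bigl(\partial_x^i\partial_y^j\frac1{x-y}\Bigr)\ge 2i+2j-O(\log n).$$
Here $x_0=\min I$, and the second bound holds for all $x$ and $y$.

Let $y_0=\min J$. Let $A$ and $C$ be the $h\times h$ matrices whose $(i,j)$ entries, for $0\le i,j<h$, are the values at $(x_0,y_0)$ of
$$\partial_x^i\partial_y^j\frac{F(x)}{x-y}\qquad\text{and}\qquad \partial_x^i\partial_y^j\frac{1}{x-y}$$
respectively. By the Leibniz rule for differences, both entries have valuation at least $2i+2j-O(\log n)$. Newton's interpolation formula gives
$$L=U\,\bigl(A\ \ {-C}\bigr)\begin{pmatrix}V\\ VE\end{pmatrix},$$
where $U_{xi}=\binom{x-x_0}{i}$ and $V_{jy}=\binom{y-y_0}{j}$ are integers and $E=\operatorname{diag}(F(y))_{y\in J}$.

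A minor of order $k=h-2$ of the middle factor involves $k$ distinct values of $i$, and it involves each value of $j$ at most twice. Its valuation is therefore at least
$$2\sum_{l=0}^{k-1}l+2\sum_{l=0}^{k-1}\lfloor l/2\rfloor-O(n\log n)=\tfrac32h^2-O(n\log n).$$
The lemma follows from \eqref{crude} and the Cauchy--Binet formula. \qed

\section{Reduction modulo odd primes}

In this section $p$ is a prime with $p^2>24n$. We take $n$ so large that every such $p$ is at least $5$ and does not divide the denominator of $\kappa$. For all nodes we then have
\begin{equation}\label{simple}
v_p(F(z))\ge-1,\qquad v_p(x-y)\le1.
\end{equation}

Put $\sigma=1$ if $p\equiv r\bmod 4$ and $\sigma=-1$ otherwise. Put $\sigma'=1$ if $p\equiv r\bmod 3$ and $\sigma'=-1$ otherwise. The four pairs $(\sigma,\sigma')$ correspond to the four reduced classes modulo $12$. The numbers $\alpha+\sigma p/4$ and $\beta+\sigma'p/6$ are integers, so
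$$\alpha-x\in-\frac{\sigma p}4+\bZ,\quad \alpha-y\in\frac{\sigma p}4+\bZ,\quad \beta-x\in-\frac{\sigma' p}6+\bZ,\quad \beta-y\in\frac{\sigma' p}3+\bZ.$$

\begin{definition}
A node $x\in I$ is {\it regular} at $p$ if
\begin{equation}\label{regI}
-\frac{3p}4<\sigma(x-\alpha)<\frac p4,\qquad -\frac{5p}6<\sigma'(x-\beta)<\frac p6.
\end{equation}
A node $y\in J$ is {\it regular} at $p$ if
\begin{equation}\label{regJ}
-\frac{p}4<\sigma(y-\alpha)<\frac {3p}4,\qquad -\frac{p}3<\sigma'(y-\beta)<\frac {2p}3.
\end{equation}
The other nodes are {\it singular}. We denote by $B_p\subset\bF_p$ the set of residues of the singular nodes.
\end{definition}

These inequalities are exactly the hypotheses of Lemma \ref{reduction}. So $F$ is $p$-integral at every regular node.

For $c\in\bF_p$ let $I_c$ and $J_c$ be the sets of nodes in $I$ and $J$ with residue $c$, and put
$$m_p=\sum_{c\in\bF_p}\min(|I_c|,|J_c|).$$
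If $p>h$, then $I_c$ and $J_c$ have at most one element each. In that case we call $c$ {\it double} if both are non-empty, so that $m_p$ is the number of double residues. We write $m_p'$ for the number of double residues outside $B_p$.

\begin{lemma}\label{all}
We have $v_p(\Delta)\ge -m_p-h$. If $p>h$, we also have $v_p(\Delta)\ge-m_p-|B_p|$.
\end{lemma}

{\it Proof}. By \eqref{simple}, $v_p(L_{xy})\ge-2$ always, and $v_p(L_{xy})\ge-1$ unless $x\equiv y$. A term in the expansion of $\Delta$ contains at most $m_p$ entries with $x\equiv y$. This gives the first bound.

Now let $p>h$. Multiply by $p$ the row or column of every node whose residue lies in $B_p$, and call the resulting matrix $L'$. Call these nodes {\it scaled}. Their number is
\begin{equation}\label{scaled}
|B_p|+m_p-m_p'.
\end{equation}
Unscaled nodes are regular, and two congruent nodes are either both scaled or both unscaled. So by \eqref{simple} the entries of $L'$ are $p$-integral, except possibly the $m_p'$ entries for which $x\equiv y$ and both nodes are unscaled. These have valuation at least $-1$. The second bound follows. \qed

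\medskip

For $p\equiv r\bmod 12$ consider the integers $a=\alpha+p/4$ and $b=\beta+p/6$. Let $T_p\subset\bF_p$ be the set of residues of the integers $\tau$ with
\begin{equation}\label{interval}
\min(a,b)<\tau\le\max(a,b).
\end{equation}
There are $|p/12-2n|+O(1)$ such integers, and for $p>h$ their residues are distinct.

\begin{lemma}\label{special}
If $p>h$ and $p\in\cW(r,\kappa)$, then
$$v_p(\Delta)\ge-m_p-|B_p|+m_p'+\bigl(h-2-m_p-|T_p\cup B_p|\bigr)_+.$$
\end{lemma}

{\it Proof}. Here $\sigma=\sigma'=1$. Represent the residues of the nodes by the integers $\tilde x=x$ and $\tilde y=y-p/2$. Conditions \eqref{regI} and \eqref{regJ} then both say that
\begin{equation}\label{window}
\max(a,b)-p<\tilde z<\min(a,b).
\end{equation}
In particular, no regular node has its residue in $T_p$.

By Lemma \ref{reduction}, the reduction of $F$ at a regular node $z$ is
$$\eta(a-z)-\eta(b-z)-\eta(-1/4)+\begin{cases}\eta(-1/6),& z\in I,\\ \eta(-1/3)-2\kappa,& z\in J.\end{cases}$$
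Since $q_p\equiv\kappa$, Lemma \ref{lehmer} shows that the two cases agree. By \eqref{eta}, there are therefore a sign $s$ and a constant $c_0\in\bF_p$ such that
\begin{equation}\label{rational}
F(z)\equiv c_0+s\sum_{\tau\in T_p}\frac1{\tau-z}\pmod p
\end{equation}
at every regular node. Congruent regular nodes thus have congruent values of $F$. So all the entries of the matrix $L'$ from the proof of Lemma \ref{all} are now $p$-integral.

We bound the rank of $L'$ modulo $p$. For $c\in T_p\cup B_p$ define column vectors $u_c\in\bF_p^I$ and $u_c'\in\bF_p^J$. Their coordinate at a node $z$ is $1/(c-z)$ if $z$ is unscaled and $0$ if $z$ is scaled. This makes sense because no unscaled node has residue $c$. Let $e_x$ and $e_y$ be the standard basis vectors. We claim that, for suitable $\nu_{xy}\in\bF_p$,
\begin{equation}\label{decomp}
\begin{aligned}
L'\equiv{}& s\sum_{\tau\in T_p}u_\tau (u_\tau')^t+\sum_{x\text{ scaled}}pF(x)\,e_x(u_x')^t\\
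&+\sum_{y\text{ scaled}}pF(y)\,u_ye_y^t+\sum_{x\equiv y}\nu_{xy}\,e_xe_y^t\pmod p.
\end{aligned}
\end{equation}
The last sum takes care of the entries with $x\equiv y$, so let $x\not\equiv y$. If both nodes are unscaled, \eqref{rational} gives
$$L'_{xy}\equiv s\sum_{\tau\in T_p}\frac1{(\tau-x)(\tau-y)}.$$
If only $x$ is scaled, then $L'_{xy}\equiv pF(x)/(x-y)$. If only $y$ is scaled, then $L'_{xy}\equiv pF(y)/(y-x)$. If both are scaled, then $L'_{xy}\equiv0$. This proves \eqref{decomp}.

Group the terms of \eqref{decomp} according to the residue $c$ of their index. There are three kinds of non-empty groups.

1) If $c\in T_p\cup B_p$ is not double, all its terms have the left factor $u_c$, or all have the right factor $(u_c')^t$. Their sum has rank at most $1$.

2) If $c\in T_p\cup B_p$ is double, with $I_c=\{x\}$, all its terms have left factor $u_c$ or $e_x$. Their sum has rank at most $2$.

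3) If $c\notin T_p\cup B_p$ is double, it has a single term, of rank at most $1$.

Hence $L'$ has rank at most $|T_p\cup B_p|+m_p$ modulo $p$. By the Smith normal form, each of its minors of order $h-2$ has valuation at least $(h-2-m_p-|T_p\cup B_p|)_+$. Undoing the scaling lowers the valuation by at most the number \eqref{scaled}. \qed

\section{Fermat quotients in a residue class}

Let $w$ be the function that vanishes outside $[4,72]$ and whose graph over $[4,72]$ is the polygonal line through the points
$$(4,2),\quad \Bigl(\frac{28}5,\frac65\Bigr),\quad\Bigl(6,\frac32\Bigr),\quad\Bigl(8,\frac83\Bigr),\quad(24,4),\quad(72,0).$$
Then $0\le w\le4$ and
\begin{equation}\label{intw}
\int w(t)\,dt=\frac{64}{25}+\frac{27}{50}+\frac{25}6+\frac{160}3+96=\frac{783}5.
\end{equation}

\begin{theorem}\label{main}
For every $r$ prime to $12$ and every $\kappa\in\bQ$,
$$\liminf_{n\to\infty}\ \frac1n\sum_{p\in\cN(r,\kappa)}w(p/n)\log p\ \ge\ \frac{1619}{240}-8\log2\ >\ \frac65.$$
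\end{theorem}

We use the prime number theorem for arithmetic progressions in the following form. If $f$ is Riemann integrable on $[0,72]$ and $r'$ is prime to $12$, then
\begin{equation}\label{pnt}
\frac1n\sum_{p\le72n,\ p\equiv r' \bmod 12}f(p/n)\log p\ \longrightarrow\ \frac14\int_0^{72}f(t)\,dt.
\end{equation}

{\it Proof of Theorem \ref{main}}. We evaluate the quantities in Lemmas \ref{all} and \ref{special} in three claims, and then sum over all primes. Throughout, $t=p/n$ and $p^2>24n$. Every error term $O(1)$ comes from counting the integers in a bounded number of intervals, and is uniform in $p$ and $n$.

\medskip

{\it Claim 1}. We have $m_p=n\mu(t)+O(1)$, where $\mu(t)=4-t\,\|4/t\|$ and $\|\cdot\|$ is the distance to the nearest integer. Moreover $\mu(t)=(8-t)_+$ for $t\ge4$, and
$$\int_0^\infty\mu(t)\,dt=32\log2.$$

Write $h=kp+\rho$ with $0\le\rho<p$. The set $I$ meets each residue $k$ times, except for $\rho$ consecutive residues that it meets $k+1$ times. Modulo $p$, the set $J$ is the translate of $I$ by $(p-1)/2$. Hence
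$$m_p=kp+(2\rho-p)_++O(1)=h-\min(\rho,p-\rho)+O(1),$$
which is the asserted formula. For the integral, put $g(u)=u-\|u\|$. This function vanishes on $[0,1/2]$. Its derivative is $2$ on the intervals $(k+\frac12,k+1)$ and $0$ on the intervals $(k,k+\frac12)$. Substituting $t=4/u$ and integrating by parts, we get
$$\int_0^\infty\mu\,dt=16\int_0^\infty\frac{g(u)}{u^3}\,du=8\int_0^\infty\frac{g'(u)}{u^2}\,du=16\sum_{k\ge0}\Bigl(\frac1{k+\frac12}-\frac1{k+1}\Bigr)=32\log2.$$

\medskip

Next define four functions $b_{\sigma\sigma'}$. Each is equal to $4$ for $t\le4$. For $t>4$ put
\begin{align*}
b_{++}(t)&=\begin{cases}3-t/4,& t\le6,\\ 2-t/12,& 6\le t\le 8,\\ (3-t/4)_++(3-t/3)_+,& t\ge8,\end{cases}\\
b_{+-}(t)&=\begin{cases}4,& t\le24/5,\\ (3-t/4)_++(3-t/6)_+,& t\ge24/5,\end{cases}\\
b_{-+}(t)&=(3-t/4)_++(1-t/6)_++(3-t/3)_+,\\
b_{--}(t)&=(3-t/4)_++(3-t/6)_++(3-2t/3)_+-(4-t/2)_+.
\end{align*}
Their integrals over $t\ge4$ are, in the same order,
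$$\frac72+\frac{17}6+2+\frac16=\frac{17}2,\qquad \frac{16}5+\frac{162}{25}+\frac{363}{25}=\frac{121}5,$$
$$8+\frac13+\frac{25}6=\frac{25}2,\qquad 8+\frac{49}3+\frac1{12}-4=\frac{245}{12}.$$
The interval $[0,4]$ adds $16$ to each. Thus
\begin{equation}\label{intb}
\sum_{\sigma,\sigma'}\int_0^\infty b_{\sigma\sigma'}(t)\,dt=\frac{7777}{60}.
\end{equation}

{\it Claim 2}. We have $v_p(\Delta)\ge-n\mu(t)-nb_{\sigma\sigma'}(t)-O(1)$.

\medskip

Wherever $b_{\sigma\sigma'}(t)=4$, this is the first bound of Lemma \ref{all}. In the remaining cases $t>4$, and it suffices to show that $|B_p|\le nb_{\sigma\sigma'}(t)+O(1)$.

Up to $O(1)$, every node $z$ satisfies $-n\le z-\alpha\le3n$ and $-3n\le z-\beta\le n$. So for $t>4$, with $O(1)$ exceptions, the nodes that violate \eqref{regI} or \eqref{regJ} are those in the following table. The last column gives their number divided by $n$.
$$\begin{array}{l|l|l}
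\text{sign}&\text{singular nodes}&\text{length}\\ \hline
\sigma=1& x/n\ge t/4-1&(3-t/4)_+\\
\sigma=-1& y/n\ge t/4-1&(3-t/4)_+\\ \hline
\sigma'=1& x/n\ge 1+t/6&(1-t/6)_+\\
& y/n\le 1-t/3&(3-t/3)_+\\ \hline
\sigma'=-1& x/n\le 1-t/6&(3-t/6)_+\\
& y/n\le 1-2t/3&(3-2t/3)_+
\end{array}$$

For $(\sigma,\sigma')=(-,+)$ we add the three relevant lengths. For $(+,-)$ and $t\ge24/5$ we do the same; the last line of the table then contributes nothing.

For $(-,-)$ consider the congruent pairs of nodes
\begin{equation}\label{pairs}
x,\quad y=x+p/2,\qquad -2\le x/n\le2-t/2.
\end{equation}
There are $n(4-t/2)_++O(1)$ of them. Since $t>4$, we have $2-t/2\le1-t/6$ and $t/2-2\ge t/4-1$. So both members of each pair appear in the table, and their common residue is counted twice. This accounts for the negative term in $b_{--}$.

For $(+,+)$ represent the residue of $y$ by $y+p/2$. Up to $O(1)$ elements, $B_p$ is then the set of residues of the integers in $n$ times
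\begin{equation}\label{Bplus}
[\,t/4-1,\ 2\,]\ \cup\ [\,t/2-2,\ 1+t/6\,],
\end{equation}
where an interval is empty if its left end exceeds its right end. This union is $[t/4-1,2]$ for $4<t\le6$, and it is $[t/4-1,1+t/6]$ for $6\le t\le8$. For $t\ge8$ we add the two lengths. This gives $|B_p|\le nb_{++}(t)+O(1)$ and proves Claim 2.

\medskip

{\it Claim 3}. If $p\in\cW(r,\kappa)$, then $v_p(\Delta)\ge-n\mu(t)-nb_{++}(t)+nw(t)-O(1)$.

\medskip

For $t<4$ this is Claim 2, so let $t>4$ and apply Lemma \ref{special}. Both members of a pair \eqref{pairs} have $\tilde z=x$. With $O(1)$ exceptions this integer satisfies \eqref{window}, because
$$\max(-1-3t/4,\ 1-5t/6)\le-2,\qquad 2-t/2\le\min(t/4-1,\ 1+t/6).$$
Both members are then regular, and so
$$m_p'\ge n(4-t/2)_+-O(1).$$

Up to $O(1)$, the ends of the interval \eqref{interval} are $n(t/4-1)$ and $n(1+t/6)$. Comparing with \eqref{Bplus}, we find
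$$|T_p\cup B_p|=\begin{cases}n(3-t/4)+O(1),&4<t\le6,\\ n\,|2-t/12|+O(1),&t\ge6.\end{cases}$$
Also $m_p=n(8-t)_++O(1)$ by Claim 1. Hence, up to $O(1)$, the last two terms in Lemma \ref{special} add up to at least $n$ times
$$\begin{cases}
(4-t/2)+(5t/4-7)_+,&4<t\le6,\\
(4-t/2)+(13t/12-6),&6\le t\le8,\\
\bigl(4-|2-t/12|\bigr)_+,&t\ge8.
\end{cases}$$
This function is $w(t)$. Together with the bound for $|B_p|$ obtained above, this proves Claim 3.

\medskip

We now use the identity $\log|\Delta|=\sum_pv_p(\Delta)\log p$. By \eqref{crude}, the odd primes with $p^2\le24n$ contribute at least $-O(n^{3/2}\log n)$. For $p>72n$ all nodes are regular and no two are congruent, so $v_p(\Delta)\ge0$. The errors $O(1)$ in Claims 2 and 3 contribute $O(n)$ in total. Combining \eqref{arch}, Lemma \ref{twoadic}, the three claims, \eqref{pnt} and \eqref{intb}, we obtain
$$o(n^2)\ \ge\ \Bigl(24\log2-32\log2-\frac{7777}{240}\Bigr)n^2+n\sum_{p\in\cW(r,\kappa)}w(p/n)\log p.$$
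That is,
$$\frac1n\sum_{p\in\cW(r,\kappa)}w(p/n)\log p\le\frac{7777}{240}+8\log2+o(1).$$
By \eqref{intw} and \eqref{pnt}, the same expression taken over all $p\equiv r\bmod12$ tends to $783/20=9396/240$. Subtracting gives the lower bound in the theorem. Finally, $1619/240>6.7458$ and $8\log2<5.5452$. \qed

\medskip

{\it Proof of Theorem \ref{one}}. Take $n=\lfloor X/72\rfloor$ in Theorem \ref{main}. Only primes $p\le X$ occur, and each contributes at most $4\log X$ to the sum. So $\cN(r,\kappa)$ has at least $(1+o(1))X/(240\log X)$ elements up to $X$. The class of $r$ contains $(1+o(1))X/(4\log X)$ primes up to $X$, and the first assertion follows.

For the second, divide the inequality of Theorem \ref{main} by $n$ and sum over $n\le X/72$. As $p\to\infty$,
$$\sum_{n\ge1}\frac{w(p/n)}{n^2}=\frac{1+o(1)}p\int w(t)\,dt.$$
Hence
$$\Bigl(\frac{783}5+o(1)\Bigr)\sum_{p\le X,\ p\in\cN(r,\kappa)}\frac{\log p}p\ \ge\ \frac65\log X-O(1).$$
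The sum of $(\log p)/p$ over all primes up to $X$ in the class is $(\frac14+o(1))\log X$. The lower relative density is therefore at least $24/783>3/100$. \qed

\medskip

{\it Proof of Corollary \ref{two}}. Suppose that $\sum_\chi\chi\cdot(a_\chi+b_\chi\log_{\cA}2)=0$ with $a_\chi,b_\chi\in\bQ$. Put $a(r)=\sum_\chi a_\chi\chi(r)$ and $b(r)=\sum_\chi b_\chi\chi(r)$. Then $a(r)+b(r)q_p\equiv0\bmod p$ for all large $p\equiv r\bmod12$. If $b(r)\neq0$, the set $\cN(r,-a(r)/b(r))$ is finite, contrary to Theorem \ref{one}. So $b(r)=0$, and then $a(r)=0$. As this holds for every $r$, orthogonality of characters gives $a_\chi=b_\chi=0$ for all $\chi$. \qed

\end{document}
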